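# Finite sample dominance of the Ledoit–Wolf estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ledoit–Wolf estimator shrinks a sample covariance matrix towards a multiple of the identity, with a weight estimated from the data. Its usual justification is asymptotic. We determine the dimensions in which it improves on the sample covariance at every sample size. For Gaussian data with $5$ or more variables and $2$ or more observations, it has strictly smaller Frobenius risk, whatever the true covariance is. With $2$, $3$ or $4$ variables, there are covariances at which it has larger risk for all large sample sizes. The same threshold holds for the Rao–Blackwellized weight, and when the mean is estimated, provided that the unbiased sample covariance is the one being shrunk.

*MSC:* Primary 62H12; secondary 62C15, 62J07.

*Keywords:* Covariance estimation, Frobenius loss, Stein shrinkage.

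## 1. Introduction

We have $n$ observations on $p$ variables and want to estimate their covariance matrix. Two simple estimates are available. The sample covariance is unbiased but noisy. A multiple of the identity with the same trace is much more stable, but it can be badly biased. Ledoit and Wolf (2004) average the two, using a plug-in estimate of the weight that minimizes mean squared error. Their formula has no tuning parameters, and it is a default choice in finance, signal processing and machine learning.

A user of that default would like to know whether it can do harm. The best fixed weight cannot, because zero is among the candidates. An estimated weight is different, since it is noisy and correlated with the error that it is meant to reduce. Ledoit and Wolf prove asymptotic optimality, and their evidence for finite samples comes from simulation. Oracle inequalities for similar estimators have remainders of order $n^{-2}$ at a fixed distribution. The oracle's entire gain has that same order, so those inequalities do not decide the sign of the gain.

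We settle the question for Gaussian data. The estimator beats the sample covariance at every covariance matrix and every $n\ge2$ if and only if $p\ge5$. There is no condition on $p/n$ or on the spectrum. We know of no earlier proof of this dominance in any dimension.

Section 2 defines three versions of the estimator, and Lemma 2.1 describes their weights given the sample covariance. Section 3 treats covariances with one large eigenvalue. Theorem 3.1 finds the limiting gain there, which can be negative when $p\le4$. Section 4 has the main result, Theorem 4.1. Section 5 discusses earlier work and Section 6 concludes. The proofs are collected in the Appendix, Section 7.

The new results are:

- exact dominance of the unmodified Ledoit–Wolf estimator for all $p\ge5$ and $n\ge2$, with an explicit lower bound on its gain,
- the same result for the Rao–Blackwellized and mean-centered versions,
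- counterexamples for $p=2,3,4$, and
- a proof that the guarantee fails in every dimension if centered data are normalized by the maximum likelihood divisor.

## 2. Linear shrinkage

Let $X_1,\dots,X_n$ be independent $\mathcal N(0,\Sigma)$ vectors in $\mathbb R^p$, with $\Sigma$ positive definite and $n,p\ge2$. For symmetric matrices we write $\langle F,G\rangle=\operatorname{tr}(FG)$ and $\|F\|^2=\langle F,F\rangle$. Put
$$
S=\frac1n\sum_{i=1}^nX_iX_i^{\mathsf T},\qquad t=\operatorname{tr}S,\qquad q=\frac{\operatorname{tr}(S^2)}{t^2},\qquad D=S-\frac tpI .
$$
We use the constants
$$
\eta=\frac1p,\qquad r=p-1,\qquad \varepsilon=\frac1{r^2},\qquad c=1-\frac2n,\qquad \nu=\frac{24(n-1)}{(n+4)(n+6)} .
$$
Then $\eta\le q\le1$ and $\|D\|^2=t^2(q-\eta)$, which is positive almost surely.

### 2.1 Plug-in weights

Given an estimate $B\ge0$ of the mean squared error of $S$, define
$$
\widehat\Sigma=S-\hat\rho D,\qquad \hat\rho=\min\bigl(1,\,B/\|D\|^2\bigr).\tag{2.1}
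$$
We consider three versions. Each comes with a constant $h$.

**(a)** The estimator of Ledoit and Wolf (2004) uses
$$
B=\frac1{n^2}\sum_{i=1}^n\|X_iX_i^{\mathsf T}-S\|^2 .
$$
Here $h=1$.

**(b)** The Rao–Blackwellized estimator of Chen, Wiesel, Eldar and Hero (2010) uses
$$
B=\bar B\equiv\frac{t^2(1+cq)}{n+2}.
$$
Again $h=1$.

**(c)** When the mean is unknown, we take $n+1$ observations from $\mathcal N(\mu,\Sigma)$ and center them to get $Z_1,\dots,Z_{n+1}$. We then use
$$
S=\frac1n\sum_{i=1}^{n+1}Z_iZ_i^{\mathsf T},\qquad B=\sum_{i=1}^{n+1}\Bigl\|\frac{Z_iZ_i^{\mathsf T}}n-\frac S{n+1}\Bigr\|^2,\qquad h=\frac n{n+1}.
$$
The weight $\hat\rho$ is exactly the one that version (a) computes from the $n+1$ centered vectors. It is applied to the unbiased sample covariance, which has the same distribution as in (a) and (b).

**Lemma 2.1.** *In each version, the conditional distribution of $B$ given $S$ depends only on the eigenvalues of $S$, and*
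$$
\mathbb E(B\mid S)=h\bar B,\qquad \operatorname{var}(B\mid S)\le \frac{h\,\nu\,t^4q^2}{(n+2)^2}.
$$

*Proof.* See Section 7.1. ∎

The conditional mean in version (a) is due to Chen et al. (2010).

### 2.2 The gain and an oracle

The gain from shrinking is
$$
\Delta=\mathbb E\|S-\Sigma\|^2-\mathbb E\|\widehat\Sigma-\Sigma\|^2
=\mathbb E\bigl(2\hat\rho\langle D,S-\Sigma\rangle-\hat\rho^2\|D\|^2\bigr).\tag{2.2}
$$
An oracle that knows $\Sigma$ and uses the best nonrandom weight gains
$$
\Delta_{\rm orcl}=\frac{(\mathbb E\langle D,S-\Sigma\rangle)^2}{\mathbb E\|D\|^2}
=\frac{\bigl((\operatorname{tr}\Sigma)^2+(1-2\eta)\operatorname{tr}(\Sigma^2)\bigr)^2}{n^2\,\mathbb E\|D\|^2}.\tag{2.3}
$$
This is always positive. Our concern is the sign of $\Delta$.

## 3. The spiked model

Suppose that $\Sigma$ has one eigenvalue $s\in(\eta,1)$ and $r$ eigenvalues equal to $\tau/r$, where $\tau=1-s$. In this section $q$ takes its population value $s^2+\tau^2/r$. Define
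$$
L(s)=(1+q)\bigl(1+(1-4\eta)q\bigr)-8(1+\eta)s\tau(s+\varepsilon\tau).
$$

**Theorem 3.1.** *Fix $p\ge2$ and a spiked $\Sigma$ as above. In versions (a), (b) and (c),*
$$
\lim_{n\to\infty}n^2\Delta=\frac{L(s)}{q-\eta}.\tag{3.1}
$$
*In version (c) we also have*
$$
\lim_{n\to\infty}n^2\bigl(\mathbb E\|hS-\Sigma\|^2-\mathbb E\|h\widehat\Sigma-\Sigma\|^2\bigr)=\frac{L(s)}{q-\eta}-2(1+q).\tag{3.2}
$$

*Proof.* See Section 7.3. ∎

**Corollary 3.1.** *If $p\in\{2,3,4\}$ and $\Sigma=\operatorname{diag}(2p-2,1,\dots,1)$, then $\Delta<0$ for all large $n$, in each version.*

*Proof.* Rescaling $\Sigma$ does not change the sign of $\Delta$, so we may take $s=2/3$. For $p=2,3,4$, the values of $L(2/3)$ are $-160/81$, $-19/36$ and $-20/243$. ∎

By (2.3) and (3.1), the ratio $\Delta/\Delta_{\rm orcl}$ tends to $L(s)/(1+(1-2\eta)q)^2$. Table 1 gives some values. The difficult covariances have a spike carrying a little over half of the variance. At $p=5$ the gain there is under five percent of the oracle's.

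**Table 1.** Limiting value of $\Delta/\Delta_{\rm orcl}$ in the spiked model.

| $s$ | $p=3$ | $p=4$ | $p=5$ | $p=10$ | $p\to\infty$ |
|---|---|---|---|---|---|
| 0.4 | −0.18 | 0.12 | 0.23 | 0.36 | 0.43 |
| 0.6 | −0.43 | −0.09 | 0.05 | 0.24 | 0.38 |
| 0.8 | −0.10 | 0.19 | 0.32 | 0.50 | 0.62 |

Equation (3.2) concerns a common implementation. If one centers the data and then follows (a) throughout, dividing by the number of observations, the result is $h\widehat\Sigma$. The matrix being shrunk is then the maximum likelihood estimate $hS$. As $s\to1$, the right side of (3.2) tends to $-4/r$. Thus $h\widehat\Sigma$ fails to dominate $hS$ for large $n$, in every dimension.

## 4. Dominance

From dimension five on, the gain is positive for every covariance and every sample size.

**Theorem 4.1.** *Let $p\ge5$ and $n\ge2$, and let $\Sigma$ be any positive definite matrix. In versions (a), (b) and (c),*
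$$
\mathbb E\|S-\Sigma\|^2-\mathbb E\|\widehat\Sigma-\Sigma\|^2\ \ge\ \frac{h\,(\operatorname{tr}\Sigma)^4}{250\,(n+2)^2\,\mathbb E\|D\|^2}\ >\ 0 .\tag{4.1}
$$

*Proof.* See Section 7.5. ∎

Corollary 3.1 shows that the condition on $p$ is necessary. For version (a), so is the condition on $n$, because $n=1$ gives $B=0$ and $\widehat\Sigma=S$. Comparing (4.1) with (2.3) gives $\Delta\ge h\Delta_{\rm orcl}/4000$. The plug-in therefore always keeps a fixed fraction of the oracle's gain. We have not optimized that fraction.

The obstacle in the proof comes from the loss. For the invariant losses of classical covariance estimation, Stein's identity removes $\Sigma$ from the risk difference. For Frobenius loss it leaves a term $\mathbb E\langle\Sigma,F(S)\rangle$. We bound that term in two steps. First we replace $F$ by a smaller matrix that is affine in $S$ and nearly equal to $F$ on spiked spectra. Here "smaller" refers to partial sums along the ordered sample eigenvectors. Then we apply Stein's identity again to exchange $\Sigma$ for $S$, and show that the exchange has a favorable sign. What remains is a scalar polynomial inequality.

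**Remark.** Some distributional assumption is needed, for every $n,p\ge2$. Take version (a) with $X_i=\xi_ie_1$, where $\xi_i$ is $0$ with probability $\delta$ and is otherwise a random sign. If no $\xi_i$ vanishes, then $B=0$ and $\widehat\Sigma=S$. Exactly one vanishes with probability $n\delta+O(\delta^2)$. On that event $\hat\rho>0$ and $D\neq0$ do not depend on $\delta$, and $\langle D,S-\Sigma\rangle<0$ for $\delta<1/n$. All other outcomes have total probability $O(\delta^2)$. Hence (2.2) is negative for small $\delta$.

## 5. Related literatures

Exact dominance results for covariance matrices go back to James and Stein (1961). Haff (1980) and Dey and Srinivasan (1985) give orthogonally equivariant improvements. Konno (2009) and Tsukuma (2016) allow $p>n$. These papers use invariant losses, and they construct estimators to suit the risk calculation.

For Frobenius loss, the closest result we know is that of Leung and Chan (1998). They shrink the sample eigenvalues towards their mean with a nonrandom weight and obtain dominance. A weight that ignores the data has to be of order $1/n$ to be safe when $\Sigma$ is nearly of rank one. It therefore cannot shrink strongly when the target is good, which is the purpose of estimating the weight.

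Chen et al. (2010) prove a finite sample comparison between two estimated weights. They show that conditioning on $S$ improves the untruncated Ledoit–Wolf estimator. That theorem does not compare either estimator with $S$. Fisher and Sun (2011), Bodnar, Gupta and Parolya (2014) and Touloumis (2015) give other plug-in weights, supported by asymptotics and simulation. Li, Li and Wang (2026) obtain limit distributions for the Frobenius loss of deterministic shrinkage rules.

In machine learning, Muandet et al. (2016) use plug-in shrinkage for kernel means. Utpala and Sriperumbudur (2022) treat a class of problems that includes covariance operators, and match the oracle's risk up to $O(n^{-2})$. They note that their nonparametric bounds do not give exact improvement, which they prove for a spherical Gaussian mean.

Our proof uses the identity of Stein (1981), whose Wishart form is also due to Haff (1979). It also uses the positive part argument of Baranchik (1964), and the one-particle case of the eigenvector moment flow of Bourgade and Yau (2017).

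## 6. Conclusions

With Gaussian data and at least five variables, Ledoit–Wolf shrinkage lowers the Frobenius risk however poor the identity is as a target. With two to four variables it can raise the risk. When the mean is estimated, the guarantee holds for shrinking the unbiased sample covariance and fails for shrinking the maximum likelihood estimate. Our results do not cover other targets, or the more aggressive oracle approximating weight of Chen et al. (2010).

## References

Axler, S., Bourdon, P. and Ramey, W. (2001). *Harmonic Function Theory*, 2nd ed. Springer.

Baranchik, A. J. (1964). Multiple regression and estimation of the mean of a multivariate normal distribution. Technical Report 51, Stanford University.

Bodnar, T., Gupta, A. K. and Parolya, N. (2014). On the strong convergence of the optimal linear shrinkage estimator for large dimensional covariance matrix. *J. Multivariate Anal.* 132, 215–228.

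Bourgade, P. and Yau, H.-T. (2017). The eigenvector moment flow and local quantum unique ergodicity. *Comm. Math. Phys.* 350, 231–278.

Chen, Y., Wiesel, A., Eldar, Y. C. and Hero, A. O. (2010). Shrinkage algorithms for MMSE covariance estimation. *IEEE Trans. Signal Process.* 58, 5016–5029.

Dey, D. K. and Srinivasan, C. (1985). Estimation of a covariance matrix under Stein's loss. *Ann. Statist.* 13, 1581–1591.

Fisher, T. J. and Sun, X. (2011). Improved Stein-type shrinkage estimators for the high-dimensional multivariate normal covariance matrix. *Comput. Statist. Data Anal.* 55, 1909–1918.

Haff, L. R. (1979). An identity for the Wishart distribution with applications. *J. Multivariate Anal.* 9, 531–544.

Haff, L. R. (1980). Empirical Bayes estimation of the multivariate normal covariance matrix. *Ann. Statist.* 8, 586–597.

James, W. and Stein, C. (1961). Estimation with quadratic loss. *Proc. Fourth Berkeley Symp.* 1, 361–379.

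Konno, Y. (2009). Shrinkage estimators for large covariance matrices in multivariate real and complex normal distributions under an invariant quadratic loss. *J. Multivariate Anal.* 100, 2237–2253.

Ledoit, O. and Wolf, M. (2004). A well-conditioned estimator for large-dimensional covariance matrices. *J. Multivariate Anal.* 88, 365–411.

Leung, P. L. and Chan, W. Y. (1998). Estimation of the scale matrix and its eigenvalues in the Wishart and the multivariate F distributions. *Ann. Inst. Statist. Math.* 50, 523–530.

Li, W., Li, Z. and Wang, Q. (2026). On eigenvector statistics of large-dimensional sample covariance matrices with applications. arXiv:2610.12928.

Muandet, K., Sriperumbudur, B., Fukumizu, K., Gretton, A. and Schölkopf, B. (2016). Kernel mean shrinkage estimators. *J. Mach. Learn. Res.* 17(48), 1–41.

Stein, C. (1981). Estimation of the mean of a multivariate normal distribution. *Ann. Statist.* 9, 1135–1151.

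Touloumis, A. (2015). Nonparametric Stein-type shrinkage covariance matrix estimators in high-dimensional settings. *Comput. Statist. Data Anal.* 83, 251–261.

Tsukuma, H. (2016). Estimation of a high-dimensional covariance matrix with the Stein loss. *J. Multivariate Anal.* 148, 1–17.

Utpala, S. and Sriperumbudur, B. K. (2022). Shrinkage estimation of higher order Bochner integrals. arXiv:2207.06357.

## 7. Appendix: proofs

### 7.1 Proof of Lemma 2.1

Version (b) is immediate. For (a), let $X$ be the $n\times p$ data matrix, $\Gamma=XX^{\mathsf T}/n$, and $t_k=\operatorname{tr}(\Gamma^k)=\operatorname{tr}(S^k)$. Then $B=\sum_i\Gamma_{ii}^2-t_2/n$. Multiplying $X$ on the left by an orthogonal matrix preserves both its distribution and $S$. Given $S$, therefore, $B$ is distributed as
$$
\sum_{i=1}^nf(Oe_i)-t_2/n,\qquad f(\omega)=(\omega^{\mathsf T}\Gamma\omega)^2,
$$
where $O$ is Haar distributed and $\Gamma$ is held fixed. This distribution depends only on the eigenvalues.

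On the unit sphere write $f=f_0+f_2+f_4$, where $f_k$ is a homogeneous harmonic polynomial of degree $k$. The spherical mean is $f_0=(t^2+2t_2)/(n(n+2))$, so
$$
\mathbb E(B\mid S)=nf_0-t_2/n=\bar B .
$$
Since $f_2$ is a traceless quadratic form, $\sum_if_2(Oe_i)=0$. Only $f_4$ contributes to the variance.

We use two standard facts about spherical harmonics (Axler, Bourdon and Ramey, 2001, Chapter 5). Let $M$ be the spherical mean of $f_4^2$. First, for unit vectors $\omega$ and $\omega'$,
$$
\mathbb E\bigl(f_4(O\omega)f_4(O\omega')\bigr)=M\,P(\omega^{\mathsf T}\omega'),\qquad
P(z)=\frac{(n+2)(n+4)z^4-6(n+2)z^2+3}{n^2-1}.
$$
Second, $M=|f_4|_*^2/[n(n+2)(n+4)(n+6)]$, where $|\sum_\beta a_\beta\omega^\beta|_*^2=\sum_\beta\beta!\,a_\beta^2$.

For this norm, multiplication by $|\omega|^2$ is adjoint to the Laplacian $\nabla^2$. The decomposition $f=f_4+|\omega|^2f_2+|\omega|^4f_0$ is therefore orthogonal, and
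$$
\begin{aligned}
|f|_*^2&=|f_4|_*^2+2(n+4)|f_2|_*^2+8n(n+2)f_0^2,\\
|\nabla^2f|_*^2&=4(n+4)^2|f_2|_*^2+32n(n+2)^2f_0^2 .
\end{aligned}
$$
Direct calculation gives $|f|_*^2=8t_2^2+16t_4$ and $\nabla^2f=\omega^{\mathsf T}(8\Gamma^2+4t\Gamma)\omega$. Eliminating $|f_2|_*^2$ yields
$$
|f_4|_*^2=8t_2^2+\frac{16nt_4-64tt_3-16t^2t_2}{n+4}+\frac{8(2t_2+t^2)^2}{(n+2)(n+4)} .
$$
Because $\Gamma$ is positive semidefinite, $t_4\le t_2^2\le tt_3$ and $T=t^2/t_2\in[1,n]$. The function $-16T+8(2+T)^2/(n+2)$ decreases on $[1,n]$. Replacing $t_4$ and $tt_3$ by $t_2^2$, and $T$ by $1$, gives
$$
|f_4|_*^2\le\frac{24(n^2-1)t_2^2}{(n+2)(n+4)} .
$$
Hence
$$
\operatorname{var}(B\mid S)=nM\bigl(1+(n-1)P(0)\bigr)=nM\,\frac{n+4}{n+1}\le\frac{\nu t_2^2}{(n+2)^2},\tag{7.1}
$$
and $t_2^2=t^4q^2$.

In version (c) the centered data matrix is $QX$. Here $X$ is distributed as in (a), and the $n$ columns of $Q$ are an orthonormal basis for the vectors in $\mathbb R^{n+1}$ with sum zero. The rows of $Q$ are $h^{1/2}\omega_i^{\mathsf T}$, for unit vectors $\omega_i$ with mutual inner products $-1/n$ and $\sum_i\omega_i\omega_i^{\mathsf T}=I/h$. Given $S$, the statistic $B$ is distributed as
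$$
h^2\sum_{i=1}^{n+1}f(O\omega_i)-ht_2/n .
$$
Its mean is $h\bar B$, and the $f_2$ terms again sum to zero. Its variance is $h^3nM(1+nP(1/n))$. Now $P(1/n)\le3/(n^2-1)$, and
$$
h^2\Bigl(1+\frac{3n}{n^2-1}\Bigr)\le\frac{n+4}{n+1}
$$
because $2n^3+4n^2-5n-4\ge0$ for $n\ge2$. The variance is thus at most $h$ times the bound in (7.1). ∎

### 7.2 Coordinates and Stein's identity

We describe $S/t$ through the spiked matrix with the same trace and the same norm. Put
$$
x=\Bigl(\frac{q-\eta}{1-\eta}\Bigr)^{1/2},\qquad \alpha=\eta(1-x),\qquad s=\alpha+x,\qquad \tau=1-s,\qquad m=4s\tau .
$$
Then $0<x\le1$ almost surely, $0\le m\le1$, and
$$
s=\eta+(1-\eta)x,\qquad \tau=(1-\eta)(1-x)=r\alpha,\qquad q=\alpha+xs=s^2+\tau^2/r .
$$
Let $\ell_1\ge\dots\ge\ell_p\ge0$ be the eigenvalues of $S/t$, and define $y_j$ by $\ell_j=\alpha+xy_j$. From $\sum_j\ell_j=1$ and $\sum_j\ell_j^2=q$ we get
$$
\sum_jy_j=\sum_jy_j^2=1,\qquad \sum_j\ell_jy_j=s .\tag{7.2}
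$$
In particular $y_j\le1$ and $\ell_j\le s$. Also $\ell_j-\eta=x(y_j-\eta)$ and $\ell_j-q=x(y_j-s)$. A spiked matrix has $y=(1,0,\dots,0)$.

Every matrix function $F$ below has the eigenvectors of $S$. We write $[F]$ for its $j$th eigenvalue divided by $t$, and we usually drop the index $j$. Primes denote derivatives with respect to $s$. For
$$
F=tA(s)I+C(s)S,
$$
define a matrix $\mathcal DF$ by
$$
[\mathcal DF]=C(1+\ell)+2A\ell+2\ell(y-s)(A'+C'\ell).\tag{7.3}
$$

**Lemma 7.1.** *Let $A$ and $C$ be smooth for $s>\eta$. Suppose either that they vanish near $\eta$, or that $p\ge5$ and $A,C,A',C'$ are $O(x^{-4})$ as $x\to0$. Then*
$$
n\,\mathbb E\langle S-\Sigma,F\rangle=\mathbb E\langle\Sigma,\mathcal DF\rangle .
$$

*Proof.* Suppose first that $A$ and $C$ vanish near $\eta$. Then $F$ is a $C^1$ function of the data, and it and its derivatives grow polynomially. Gaussian integration by parts (Stein, 1981), applied to each $X_i^{\mathsf T}FX_i$, gives
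$$
n\,\mathbb E\langle S-\Sigma,F\rangle=\mathbb E\sum_{i,j,k,l}\Sigma_{jk}\frac{\partial F_{jl}}{\partial X_{ik}}X_{il}.
$$
We have $\partial S_{jl}/\partial X_{ik}=(\delta_{jk}X_{il}+X_{ij}\delta_{kl})/n$. The right side is therefore
$$
\mathbb E\bigl\langle\Sigma,\ C(tI+S)+2S\nabla(tA)+2S^2\nabla C\bigr\rangle,
$$
where $\nabla$ is the gradient in $S$. Now $\nabla t=I$, the eigenvalues of $\nabla q$ are $2(\ell-q)/t$, and $q'=2x$. Hence the eigenvalues of $\nabla s$ are $(y-s)/t$, and we obtain (7.3).

In the second case we claim that $\mathbb E(t^kx^{-5})<\infty$ for all $k\ge0$. If $n<p$, then $q\ge1/n>\eta$ and $x$ is bounded away from zero. If $n\ge p$, every nonzero data matrix with $D=0$ has full column rank. The map $X\mapsto D$ from the unit sphere to the traceless symmetric matrices is then a submersion at its zeros. The target has dimension $p(p+1)/2-1\ge14$, so $x^{-5}$ is integrable on the sphere. Polar coordinates give the claim.

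Now multiply $A$ and $C$ by $\zeta(x/\delta)$, where $\zeta$ is smooth, vanishes on $[0,1]$, and equals one on $[2,\infty)$. The derivative of this factor is $O(1/x)$ uniformly in $\delta$. Dominated convergence as $\delta\to0$ finishes the proof. ∎

We will apply the lemma to $G_0=D$ and $G_1=D/x^2$. These matrices arise because
$$
\frac{(n+2)\bar B}{\|D\|^2}\,D=cG_0+aG_1,\qquad a=\frac{1+c\eta}{1-\eta}.\tag{7.4}
$$
Since $x'=1/(1-\eta)$, equation (7.3) gives
$$
[\mathcal DG_0]=1+(1-2\eta)\ell,\qquad x^2[\mathcal DG_1]=1+(1-2\eta)\ell-W(y),\tag{7.5}
$$
where
$$
W(y)=\frac{4(\alpha+xy)(y-s)(y-\eta)}{1-\eta},\qquad W(1)=m,\qquad W(0)=\varepsilon m .
$$

### 7.3 Proof of Theorem 3.1

Choose a smooth function $\zeta(s)\in[0,1]$ that vanishes near $\eta$ and equals one near the population value of $s$. Put $\tilde\rho=\zeta B/\|D\|^2$. This weight is bounded, because $B\le t^2$ in each version.

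For every finite $k$, the $L^k$ norms of $S-\Sigma$ and $B$ are $O(n^{-1/2})$ and $O(n^{-1})$, respectively. Thus $\Pr(\tilde\rho\ne\hat\rho)$ decays faster than any power of $n$. By the Cauchy–Schwarz inequality, replacing $\hat\rho$ by $\tilde\rho$ changes (2.2) by $o(n^{-2})$. Lemmas 2.1 and 7.1 and equation (7.4) now give
$$
\Delta=\frac{2h}{n(n+2)}\,\mathbb E\bigl\langle\Sigma,\mathcal D\bigl(\zeta(cG_0+aG_1)\bigr)\bigr\rangle-\mathbb E\frac{\zeta^2\,\mathbb E(B^2\mid S)}{\|D\|^2}+o(n^{-2}).
$$
After multiplication by $n^2$, both integrands are bounded by a constant times $1+t^2$, so they are uniformly integrable. We have $h\to1$, $c\to1$, $\nu\to0$, and $S\to\Sigma$ in probability.

At $S=\Sigma$ we have $t=1$ and $y=(1,0,\dots,0)$, so $\sum_j\ell_jW(y_j)=m(s+\varepsilon\tau)$. By (7.5), with population values throughout,
$$
(q-\eta)\lim n^2\Delta=2(1+q)\bigl(1+(1-2\eta)q\bigr)-2(1+\eta)m(s+\varepsilon\tau)-(1+q)^2=L(s).
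$$

For (3.2), use $\langle D,S\rangle=\|D\|^2$ to write the risk difference as
$$
h\Delta+h(1-h)\,\mathbb E\bigl((\hat\rho^2-2\hat\rho)\|D\|^2\bigr).
$$
The argument above shows that $n\,\mathbb E(\hat\rho\|D\|^2)\to1+q$ and $n\,\mathbb E(\hat\rho^2\|D\|^2)\to0$. Since $n(1-h)\to1$, equation (3.2) follows. ∎

### 7.4 Supporting lemmas for dominance

Write $S=V\Lambda V^{\mathsf T}$ with the eigenvalues in decreasing order, choosing $V$ uniformly among the valid choices. Let $F=V\operatorname{diag}(f_1,\dots,f_p)V^{\mathsf T}$, where the $f_j$ depend only on $\Lambda$. We write $F\succeq0$ if
$$
\sum_j\sigma_jf_j\ge0\quad\text{whenever}\quad\sigma_1\ge\dots\ge\sigma_p\ge0,
$$
and we write $F\succeq G$ if $F-G\succeq0$.

This property is preserved by sums. It holds if all $f_j\ge0$. It also holds if the $f_j$ sum to zero and change sign at most once, from positive to negative. To see that, subtract from every $\sigma_j$ its value at the sign change. By (7.2), the sequences
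$$
\ell_j-\eta,\qquad y_j(1-y_j),\qquad \ell_j(y_j-s)\tag{7.6}
$$
are all of this last kind.

**Lemma 7.2.** *If $F\succeq0$, then $\mathbb E(\langle\Sigma,F\rangle\mid\Lambda)\ge0$.*

*Proof.* Let $v_j$ be the columns of $V$. It suffices to show that $\sigma_j=\mathbb E(v_j^{\mathsf T}\Sigma v_j\mid\Lambda)$ is nonincreasing in $j$.

When $\Sigma=I$, the matrix $V$ is Haar distributed and independent of $\Lambda$. Taking a likelihood ratio shows that in general its conditional density is proportional to
$$
\exp\langle\Theta,V\Lambda V^{\mathsf T}\rangle,\qquad\Theta=-\tfrac n2\Sigma^{-1}.\tag{7.7}
$$
This holds for $n<p$ as well. Formula (7.7) defines $\sigma_j$ as a continuous function of $\Sigma$ and of any real ordered $\Lambda$. We may therefore assume that $\Sigma$ has distinct eigenvalues, and prove the ordering for Lebesgue almost every $\Lambda$.

Run a standard Brownian motion from $\Theta$ in the Euclidean space of symmetric matrices. Its value $Y$ at time one has density proportional to $\exp(-\|Y-\Theta\|^2/2)$. Given eigenvalues $\Lambda$ at that time, its eigenvectors have density (7.7).

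We use Theorem 2.3 of Bourgade and Yau (2017), with time rescaled. It states that the eigenvalues $\mu_1(\theta)>\dots>\mu_p(\theta)$ of this process never collide. It also states that, given their whole path, the eigenvectors solve
$$
dv_j=\frac1{\sqrt2}\sum_{k\ne j}\frac{v_k\,db_{jk}}{\mu_j-\mu_k}-\frac14\sum_{k\ne j}\frac{v_j\,d\theta}{(\mu_j-\mu_k)^2}.
$$
Here the $b_{jk}=b_{kj}$, $j<k$, are independent standard Brownian motions. Let $g_j(\theta)$ be the expectation of $v_j(\theta)^{\mathsf T}\Sigma v_j(\theta)$ given the eigenvalue path. Itô's formula gives
$$
\dot g_j=\sum_{k\ne j}\gamma_{jk}(g_k-g_j),\qquad\gamma_{jk}=\frac1{2(\mu_j-\mu_k)^2}.
$$

The differences $d_j=g_j-g_{j+1}$ thus solve a linear system with continuous coefficients. The coefficient of $d_l$ in $\dot d_j$ is
$$
\sum_{k>l}(\gamma_{j+1,k}-\gamma_{jk})\quad\text{for }l>j,\qquad
\sum_{k\le l}(\gamma_{jk}-\gamma_{j+1,k})\quad\text{for }l<j .
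$$
Both are nonnegative because the $\mu_j$ are ordered. A linear system with nonnegative off-diagonal coefficients preserves the nonnegative orthant. We have $d_j(0)\ge0$, since $\Theta$ is an increasing function of $\Sigma$. Therefore $d_j(1)\ge0$. Averaging over eigenvalue paths that end at $\Lambda$ completes the proof. ∎

Now let $J=tI-S$, and define $H_0$ and $H_1$ by
$$
[H_0]=1+(1-2\eta)\ell,\qquad x^2[H_1]=1+(1-2\eta)\ell-my-\varepsilon(1-y).
$$
By (7.2),
$$
\langle S,H_0\rangle=t^2\bigl(1+(1-2\eta)q\bigr),\qquad
\langle S,H_1\rangle=\frac{t^2}{x^2}\bigl(1+(1-2\eta)q-4K\bigr),\tag{7.8}
$$
where $K=s^2\tau+\varepsilon\tau/4$.

**Lemma 7.3.** *For $i=0,1$ we have $\mathcal DG_i\succeq H_i$.*

*Proof.* For $i=0$ there is equality. For $i=1$, put $\kappa=(1-x)s-\eta x$. Then
$$
x^2[\mathcal DG_1-H_1]=my+\varepsilon(1-y)-W(y)
=(1-y)\Bigl(\varepsilon(2s-1)^2+\frac{4y(\kappa+xy)}{1-\eta}\Bigr).\tag{7.9}
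$$
The last two expressions are equal because they are cubics in $y$ with the same two leading coefficients and the same values at $0$ and $1$.

If $\kappa\ge0$, then (7.9) is a nonnegative sequence plus a nonnegative multiple of $y(1-y)$, and (7.6) applies.

Suppose that $\kappa<0$. Since $(1-x)s\ge\tau x\ge2\eta\tau x$, we have $0<-\kappa\le\eta x(2s-1)$. Using $\varepsilon=\eta^2/(1-\eta)^2$ and $x\le 1$, we get
$$
\kappa^2\le(1-\eta)\varepsilon x(2s-1)^2 .
$$
The quadratic factor in (7.9) thus has nonpositive discriminant. Since $y\le1$, the whole sequence is nonnegative. ∎

**Lemma 7.4.** *If $p\ge5$, then $2H_i-\mathcal DH_i\succeq J$ for $i=0,1$.*

*Proof.* For $F=tAI+CS$, equation (7.3) and $\ell=q+x(y-s)$ give
$$
[2F-\mathcal DF]=(2A-C)(1-\ell)-2(A'+qC')\,\ell(y-s)-2xC'\,\ell(y-s)^2 .\tag{7.10}
$$
For $H_0$ this equals $(1+2\eta)(1-\ell)$, which is at least $[J]=1-\ell$.

For $H_1$ we have
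$$
A=\frac{1-\varepsilon}{x^2}+\frac{(m-\varepsilon)\alpha}{x^3},\qquad C=\frac{1-2\eta}{x^2}-\frac{m-\varepsilon}{x^3}.
$$
We differentiate using $x'=1/(1-\eta)$, $\alpha'=-\eta/(1-\eta)$ and $m'=4(1-2s)$. Then (7.10) becomes
$$
x^3[2H_1-\mathcal DH_1]=u(1-\ell)+\frac{2}{1-\eta}\bigl(w\,\ell(y-s)-k\,\ell(y-s)^2\bigr),\tag{7.11}
$$
where
$$
\begin{aligned}
u&=x(1+2\eta-2\varepsilon)+(m-\varepsilon)(1+2\alpha),\\
w&=2\bigl(1-\varepsilon+(1-2\eta)q\bigr)+4(1-\eta)xs(1-2s)+(\eta-3s)(m-\varepsilon)\\
&=2\tau^2(1+2s)+2(1-2\eta)\tau^2/r+\varepsilon(1-\eta-3\tau),\\
k&=3(m-\varepsilon)-2(1-2\eta)x-4(1-\eta)x(1-2s)\\
&=m+8\eta\tau+2x-3\varepsilon .
\end{aligned}
$$

We have $w\ge2\tau^2-3\varepsilon\tau+\varepsilon(1-\eta)\ge0$, because $9\varepsilon\le8(1-\eta)$. By (7.6), the term containing $w$ may be dropped.

Next we record that
$$
x\ge1/r\quad\text{or}\quad m\ge10\varepsilon .\tag{7.12}
$$
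Indeed, if $x<1/r$, then $\eta\le s<2\eta<1/2$, so $m\ge4r/(r+1)^2\ge10/r^2$ for $r\ge4$. Either alternative gives $k\ge0$.

Regard the $\ell_j$ as probabilities. By (7.2) and $\ell_j\le s$, the variable $y$ has mean $s$ and variance at most $s-s^2=m/4$. Its covariance with the indicator of index $j$ is $\ell_j(y_j-s)$. The Cauchy–Schwarz inequality then gives
$$
\ell_j(y_j-s)^2\le(m/4)(1-\ell_j).
$$
By (7.11), it remains to prove that $U\equiv u-km/(2(1-\eta))$ is at least $x^3$.

Using $m/(1-\eta)=4s(1-x)$, $\eta\tau/(1-\eta)=\alpha$ and $1/(1-\eta)=1+1/r$, we find
$$
\begin{aligned}
U={}&x\bigl(1+2\eta-2\varepsilon-m(1+1/r)\bigr)+m\bigl(1-2(1-x)(\eta+s)\bigr)\\
&-\varepsilon\bigl(1-(1-x)(6s-2\eta)\bigr).
\end{aligned}
$$
We bound the three terms in turn. First, $2\eta-2\varepsilon\ge1/r$, since $r^2-3r-2\ge0$ for $r\ge4$. Second, $\eta+s\le0.4+0.8x$, so
$$
1-2(1-x)(\eta+s)\ge x^3+(1-x)(x^2-0.6x+0.2)\ge x^3+(1-x)/10 .
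$$
Third, $(1-x)(6s-2\eta)\ge4s(1-x)\ge m$. Combining these with $x\ge x^3$ gives
$$
U-x^3\ge(1-m)(x/r-\varepsilon)+m(1-x)/10 .
$$
If $x\ge1/r$, both terms on the right are nonnegative. Otherwise the first is at least $x/r-\varepsilon$. By (7.12), the second is then at least $\varepsilon(1-x)\ge\varepsilon-x/r$. ∎

The last lemma is the scalar inequality. All decimals in its proof are exact.

**Lemma 7.5.** *If $p\ge5$ and $n\ge2$, then*
$$
\Phi\equiv(1+cq)\bigl(1+(2-4\eta-c)q\bigr)-8(1+c\eta)K+\frac{4x^2(1-q)}n-\nu q^2\ \ge\ \frac1{250}.
$$

*Proof.* We first show that
$$
K\le\bar K(q)\equiv0.071+0.3q-0.25q^2 .
$$
Fix $s\in[0,1]$ and let $\xi=1/r$. The difference $\bar K(s^2+\xi\tau^2)-s^2\tau-\xi^2\tau/4$ is concave in $\xi$, so we need only check $\xi=0$ and $\xi=1/4$. With $v=s-0.6\in[-0.6,0.4]$, the two values are
$$
\begin{gathered}
0.0026+0.024v+v^2(0.56+0.4v-0.25v^2),\\
0.00075-0.004375v+v^2(0.675+0.375v-0.390625v^2).
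\end{gathered}
$$
Each factor in parentheses is concave and exceeds $0.2$ at both ends of the interval. Replacing it by $0.2$ leaves a quadratic with negative discriminant. Hence $K\le\bar K(q)$.

We also need
$$
\nu\le1.01\qquad\text{and}\qquad\nu\le\frac13+\frac8n .\tag{7.13}
$$
The first bound follows from $1-\nu=(n-6)(n-8)/((n+4)(n+6))$ for integer $n$. The second is equivalent to $n(n-19)^2-25n+576\ge0$. That holds for $n\le23$ because $25n<576$, and for $n\ge24$ because $(n-19)^2\ge25$.

Put $z=1/n$. Using $c\ge0$, $\eta\le1/5$ and $0\le K\le\bar K(q)$, we get
$$
\Phi\ge1+1.2q+(0.2+1.6z-4z^2-\nu)q^2-(9.6-3.2z)\bar K(q)+4zx^2(1-q).\tag{7.14}
$$
Note that $0.2+1.6z-4z^2\ge0$ on $[0,1/2]$. If $q\le1/5$, then (7.13) and (7.14) give
$$
\Phi\ge0.3184-1.68q+1.39q^2\ge0.038 .
$$

Now let $q\ge1/5$. We have $4x^2\ge5q-1$. Let $\Psi(z,\nu)$ be the right side of (7.14) with $4x^2$ replaced by $5q-1$. For fixed $q$, it is concave in $(z,\nu)$ and decreasing in $\nu$. By (7.13), the point $(z,\nu)$ lies on or below the polygonal line through $(0,1/3)$, $(1/12,1.01)$ and $(1/2,1.01)$. It therefore suffices to check these three points:
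$$
\begin{aligned}
\Psi(0,1/3)&=0.3184-1.68q+\tfrac{34}{15}q^2\ \ge\ 0.0048+(1.5q-0.56)^2,\\
\Psi(1/12,1.01)&=0.254-1.1q+\tfrac{1091}{900}q^2\ \ge\ 0.004+(1.1q-0.5)^2,\\
\Psi(1/2,1.01)&=-0.068+1.8q-1.51q^2 .
\end{aligned}
$$
The last function is concave in $q$, with values $0.2316$ at $q=1/5$ and $0.222$ at $q=1$. All three are at least $0.004$ on $[1/5,1]$. ∎

### 7.5 Proof of Theorem 4.1

We begin by removing the truncation in (2.1). Let $\rho=B/\|D\|^2$. The estimator $S-\rho D$ has finite risk, by $B\le t^2$ and the moment bound in the proof of Lemma 7.1. Since $\langle D,I\rangle=0$,
$$
\|S-\rho D-\Sigma\|^2-\|\widehat\Sigma-\Sigma\|^2=(\rho-1)_+^2\|D\|^2+2(\rho-1)_+\langle\Sigma,D\rangle .
$$
By Lemma 2.1, $\mathbb E((\rho-1)_+\mid S)$ depends only on $\Lambda$. Also $D\succeq0$ by (7.6). Lemma 7.2 shows that the right side has nonnegative expectation, so truncation can only help.

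Applying the moment formulas of Lemma 2.1, with $h^2\le h$, and then (7.4), we get
$$
\begin{aligned}
\Delta&\ge\mathbb E\,\frac{2B\langle D,S-\Sigma\rangle-B^2}{\|D\|^2}\\
&\ge\frac h{(n+2)^2}\,\mathbb E\Bigl(2(n+2)\langle S-\Sigma,cG_0+aG_1\rangle-t^2\,\frac{(1+cq)^2+\nu q^2}{q-\eta}\Bigr).
\end{aligned}\tag{7.15}
$$

Next we remove $\Sigma$ from the cross term. Lemma 7.1 applies to $G_0$, $G_1$, $H_0$, $H_1$ and $J$. Equation (7.3) gives $\mathcal DJ=-J$, so
$$
\frac1n\,\mathbb E\langle\Sigma,J\rangle=\frac{\mathbb E\langle S,J\rangle}{n-1}=\frac{\mathbb E\bigl(t^2(1-q)\bigr)}{n-1}.
$$
For $i=0,1$, Lemmas 7.1–7.4 now give
$$
\begin{aligned}
(n+2)\,\mathbb E\langle S-\Sigma,G_i\rangle
&=\frac{n+2}n\,\mathbb E\langle\Sigma,\mathcal DG_i\rangle
\ \ge\ \frac{n+2}n\,\mathbb E\langle\Sigma,H_i\rangle\\
&=\mathbb E\langle S,H_i\rangle+\frac1n\,\mathbb E\langle\Sigma,2H_i-\mathcal DH_i\rangle\\
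&\ge\mathbb E\Bigl(\langle S,H_i\rangle+\frac{t^2(1-q)}{n-1}\Bigr).
\end{aligned}
$$

Both $c$ and $a$ are nonnegative, so we may substitute these bounds into (7.15). We use (7.8) and the identities
$$
(q-\eta)\Bigl(c+\frac a{x^2}\Bigr)=1+cq,\qquad \frac{(q-\eta)a}{x^2}=1+c\eta,\qquad\frac{(q-\eta)(c+a)}{n-1}=\frac{2x^2}n .
$$
Together with Lemma 7.5, they give
$$
\Delta\ge\frac h{(n+2)^2}\,\mathbb E\,\frac{t^2\,\Phi}{q-\eta}\ \ge\ \frac h{250(n+2)^2}\,\mathbb E\,\frac{t^4}{\|D\|^2}.
$$
Finally, the Cauchy–Schwarz inequality gives
$$
\mathbb E\,\frac{t^4}{\|D\|^2}\ge\frac{(\mathbb E\,t^2)^2}{\mathbb E\|D\|^2}\ge\frac{(\operatorname{tr}\Sigma)^4}{\mathbb E\|D\|^2},
$$
which proves (4.1). ∎
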